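\documentclass[11pt]{amsart}
\usepackage[centering,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\hG}{\hat G}
\newcommand{\hB}{\hat B}
\newcommand{\hT}{\hat T}
\newcommand{\hU}{\hat U}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\be}{\mathbf e}
\newcommand{\bk}{\mathbf k}
\newcommand{\wo}{w_\circ}
\newcommand{\lo}{\ell_\circ}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}

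\begin{document}

\title{Whittaker integrals and Bruhat cells of the dual group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We integrate a product of two Iwahori--Whittaker functions of a split $p$-adic group over the region cut out by a Weyl-invariant lattice polytope. The result is exactly a twisted $\chi_y$-genus of a Bruhat cell in the Langlands dual group. This identity deforms the Peter--Weyl formula and its refinement by Demazure characters. From it we obtain the Rankin--Selberg integrals of all Iwahori fixed vectors in unramified principal series of general linear groups, and an extension of the Danilov--Khovanskii formula for the $\chi_y$-genus from hypersurfaces in tori to hypersurfaces in reductive groups.
\end{abstract}

\maketitle

\section{Introduction}

By the Casselman--Shalika formula, the values of a spherical Whittaker function are the irreducible characters $\chi_\lambda$ of the dual group $\hG$. In the theory of $L$-functions this formula is used together with a second one. The integral of two spherical Whittaker functions is a sum $\sum_\lambda\chi_\lambda(z)\chi_\lambda(z')$, and the Peter--Weyl theorem identifies such a sum with the character of a space of functions on $\hG$. For $\GL_n$ and the space of polynomial functions, this is Cauchy's identity, which produces the Rankin--Selberg $L$-factor.

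Lee, Lenart and Liu \cite{LLL} asked how the first formula extends to Iwahori fixed vectors, with Demazure characters in the place of irreducible characters. Much is now known about the individual values of Iwahori--Whittaker functions. They are given by Demazure--Lusztig operators \cite{BBL,BBBG}, and by motivic Chern classes of Schubert cells in the dual flag variety \cite{MS}; see \cite{FFG,Ka} for quasi-split groups and for parahoric vectors. The same classes describe Casselman's transition matrix \cite{AMSS}. The subject of this paper is the second formula: we find the geometric object which computes the \emph{integral} of two Iwahori--Whittaker functions.

Let $G$ be a split reductive group over a non-archimedean local field with residue field of order $q$. Let $\hG\supset\hB\supset\hT$ be the dual group, with character lattice $P$ of rank $r$, Weyl group $W$, and longest element $\wo$ of length $\lo$. We assume that $P$ contains an element $\rho$ whose pairing with each simple coroot is $1$; this holds when the derived group of $\hG$ is simply connected. Write $W_w(z;g)$ and $W'_w(z';g)$, with $w\in W$ and $z,z'\in\hT$, for the standard Iwahori--Whittaker functions attached to two mutually inverse generic characters of the maximal unipotent subgroup $N$.

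Fix a $W$-invariant lattice polytope $\Delta\subset P\otimes\mathbb R$ with nonempty interior $\Delta^\circ$. On the $p$-adic side it defines a region $G_\Delta\subset G$, consisting of the elements with Iwasawa decomposition $n\varpi^\lambda k$ and $\lambda+\rho\in\Delta^\circ$. On the dual side it defines a line bundle $L_\Delta$ on a compactification $X$ of $\hG$. Consider the Bruhat cell
\[
\Omega_w=\hB w\hB\,\wo\subset \hG ,
\]
and its motivic Chern class $\MC_y(\Omega_w)$ in the $\hT\times\hT$-equivariant $K$-theory of $X$. Our main result is the following.

\begin{theorem}\label{intro-main}
For every $w\in W$ and every $\Delta$,
\[
\int_{N\backslash G_\Delta}W_w(z;g)\,W'_{\wo}(z';g)\,dg
=\frac{(zz')^{-\rho}}{(1-q)^r(-q)^{\lo+\ell(w)}}\;
\chi\bigl(X,\MC_{-q}(\Omega_w)\otimes L_\Delta\bigr)(z,z').
\]
\end{theorem}

Up to sign, the denominator is the number of points of $\Omega_w$ over $\mathbb F_q$. The integral for any other pair of Iwahori fixed vectors is an explicit linear combination of these (Corollary \ref{pairs}). The formula has no error term. It does not require $\Delta$ to be large, or to have its vertices off the walls, and the applications use this freedom.

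For $G=\GL_n$ and $\Delta$ growing to the positive orthant, we find that a Rankin--Selberg integral of standard Iwahori vectors is the $L$-factor times the motivic Chern class of a matrix Schubert cell, up to an elementary factor (Theorem \ref{RS}). Read from right to left, Theorem \ref{intro-main} computes Hodge-theoretic invariants by summing over lattice points. For instance, let $Z$ be the zero set in $\hG$ of a general matrix coefficient with weight polytope $\Delta$. We show in Theorem \ref{DK} that for $|q|>1$,
\begin{equation}\label{intro-DK}
q\,\chi_{-q}(Z)=\chi_{-q}(\hG)+(1-q)^{r+1}\sum_{k\ge1}q^{-k}\sum_{\nu\in k\Delta^\circ\cap P_+}W_\nu(q)\,P_\nu(1;q)^2 .
\end{equation}
Here $P_\nu$ is the Hall--Littlewood polynomial and $W_\nu(q)$ is the Poincar\'e polynomial of the stabilizer of $\nu$. For a torus this is the formula of Danilov and Khovanskii \cite{DK}. For reductive groups, the topological Euler characteristic of $Z$ was computed by Kiritchenko \cite{Ki}.

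Several special cases of the underlying identity (Theorem \ref{PW}) are known in other terms. At $q=0$ it is the expansion of the character of a $\hB\times\hB$-orbit closure in Demazure characters and Demazure atoms. This goes back to van der Kallen \cite{vdK}, Brion--Polo \cite{BP} and, for matrices, Lascoux \cite{La}. For $\GL_n$ and the orthant, the identity for the closed cell is a Hall--Littlewood form of the nonsymmetric Cauchy identity \cite{MN,BW}, and the sum over all cells is a form of the symmetric one \cite[III.4]{Ma}. Motivic Chern classes of matrix Schubert cells were studied in \cite{FRW}. So in that case it is the interpretation that is new. We have not seen the identity for general groups and polytopes. Our treatment of the walls is modelled on the Langlands--Arthur formula for the inner product of truncated Eisenstein series; a toric view of Arthur's truncation is given in \cite{AK}.

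Our results concern Euler characteristics. We do not determine the individual cohomology groups, and we prove no positivity statement for these classes; in particular Kumar's conjecture on Richardson cells \cite{Ku} is not settled here.

\section{Description of the problem}\label{sec-problem}

Let $\{a_i\}_{i\in I}$ be the simple roots of $\hG$, let $s_i$ be the simple reflections, and let $\Phi_+$ and $P_+$ be the sets of positive roots and of dominant weights. Define $i^*$ by $s_{i^*}=\wo s_i\wo$. For $\Theta\subset I$, let $W_\Theta$ be the parabolic subgroup and $W_\Theta(q)$ its Poincar\'e polynomial. For $\nu\in P$ put $I(\nu)=\{i\mid\langle\nu,a_i^\vee\rangle=0\}$. If $\nu$ is dominant, we write $W_\nu=W_{I(\nu)}$, and $W^\nu$ for the set of shortest representatives of $W/W_\nu$.

Set $v=q^{-1}$. We use the operators
\[
\partial_i=\frac{1-e^{-a_i}s_i}{1-e^{-a_i}},\qquad
\cT_i=(1-ve^{-a_i})\,\partial_i-1,\qquad
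\cR_i=\partial_i\circ(1-qe^{-a_i})-1 .
\]
Each family satisfies the braid relations, so $\partial_w$, $\cT_w$, $\cR_w$ are defined for $w\in W$. A direct computation gives
\begin{equation}\label{R}
\cR_i=\frac{q-1}{1-e^{a_i}}+\frac{1-qe^{a_i}}{1-e^{a_i}}\,s_i
=-q\,e^{\rho}\,\cT_i\,e^{-\rho},
\qquad \cR_i^2=(q-1)\cR_i+q .
\end{equation}
Also $\cR_if=qf$ when $s_if=f$. Except in statements about $G$, we treat $q$ as an indeterminate, work over $\bk=\mathbb C(q^{1/2})$, and allow $\hG$ to be any connected reductive group.

We first describe the $p$-adic side. Let $J\subset K$ be the standard Iwahori and hyperspecial subgroups, let $\delta$ be the modular character, and let $\psi$ be an unramified generic character of $N$. Then $G$ is the disjoint union of the sets $N\varpi^\lambda uJ$, for $\lambda\in P$ and $u\in W$. The $J$-fixed vectors in an unramified principal series have a standard basis indexed by $W$, supported on the $J$-orbits in the flag variety. Their Whittaker functions are given by
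\begin{equation}\label{values}
W_w(z;\varpi^\lambda u)=\delta^{1/2}(\varpi^\lambda)\,v^{\ell(u)}\,\bigl(\cT_w\cT_u^{-1}e^\lambda\bigr)(z)
\end{equation}
if $\lambda+\rho\in P_+$ and $u^{-1}a_i<0$ for all $i\in I(\lambda+\rho)$, and they vanish on the other double cosets. This is proved in \cite{BBL} for $u=e$ and in \cite[Section 3]{BBBG} in general. Those papers use the opposite unipotent subgroup, and we have applied a Chevalley involution. The functions $W'_w$ are defined in the same way with $\psi^{-1}$, and satisfy the same formula.

Normalize Haar measures so that $J$ and $N\cap K$ have volume $1$, and set
\[
\cI_\Delta(w,w')=\int_{N\backslash G_\Delta}W_w(z;g)\,W'_{w'}(z';g)\,dg .
\]
We regard a Laurent polynomial in $(z,z')$ as an element of $\bk[P]\otimes\bk[P]$, and abbreviate $\be^\nu=e^\nu\otimes e^\nu$.

We turn to the dual side. Let $g\mapsto g^t$ be an anti-involution of $\hG$ which fixes $\hT$ pointwise and exchanges $\hB=\hT\hU$ with the opposite Borel subgroup $\hB^-=\hT\hU^-$. For $\GL_n$ it is the transpose. We let $\hG\times\hG$ act on $\hG$ by $(g_1,g_2)\cdot g=g_1gg_2^t$. The orbits of $\hB\times\hB$ are then the cells $\Omega_w=\hB w\wo\hB^-$. Characters of $\hT\times\hT$ are recorded through the action by pull-back. Thus a function with $f(zgz')=z^\mu z'^{\mu'}f(g)$ has character $e^\mu\otimes e^{\mu'}$, and so does its differential.

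For a smooth quasi-projective variety $Y$ with a torus action, the motivic Chern transformation assigns a class $\MC_y[Z\to Y]$ in equivariant $K$-theory to each equivariant morphism $Z\to Y$; see \cite{BSY,FRW,AMSS}. It is additive in $Z$. It commutes with proper push-forward, restriction to invariant open subsets, and external products. It is normalized by $\MC_y[Y\to Y]=\sum_py^p[\Omega^p_Y]$.

Let $V$ be the direct sum of the irreducible representations of $\hG$ whose highest weights are the dominant vertices of $\Delta$. There is an equivariant morphism $\hG\to\mathbb P(\End V)$. For a locally closed $\hT\times\hT$-stable subset $Z\subset\hG$, put
\[
\cE(Z,\Delta)=\chi\bigl(\mathbb P(\End V),\ \MC_{-q}[Z\to\mathbb P(\End V)]\otimes\mathcal O(1)\bigr).
\]
Suppose that this morphism extends to a smooth projective equivariant compactification $X$ of $\hG$, and let $L_\Delta$ be the pull-back of $\mathcal O(1)$. By the projection formula, $\cE(Z,\Delta)=\chi(X,\MC_{-q}[Z\to X]\otimes L_\Delta)$. This is the quantity in Theorem \ref{intro-main}, and it does not depend on $X$.

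\begin{problem}
Express the integrals $\cI_\Delta(w,w')$ through the Euler characteristics $\cE(\Omega_x,\Delta)$.
\end{problem}

Both will be compared with the finite sum
\begin{equation}\label{K}
\mathcal K_\Delta=\sum_{\nu\in\Delta^\circ\cap P_+}\ \sum_{x\in W^\nu}q^{-\ell(x)}\,\cR_xe^\nu\otimes\cR_xe^\nu .
\end{equation}
On the $p$-adic side the comparison is immediate.

\begin{lemma}\label{padic}
We have $\be^\rho\,\cI_\Delta(w,\wo)=(-q)^{-\lo-\ell(w)}\,q^{\lo}\,(\cR_w\cR_{\wo}^{-1}\otimes1)\,\mathcal K_\Delta$.
\end{lemma}

\begin{proof}
The volume of $N\backslash N\varpi^\lambda uJ$ is $\delta^{-1}(\varpi^\lambda)q^{\ell(u)}$. By \eqref{values},
\[
\cI_\Delta(w,\wo)=\sum_{\lambda,u}v^{\ell(u)}\,\cT_w\cT_u^{-1}e^\lambda\otimes\cT_{\wo}\cT_u^{-1}e^\lambda .
\]
Put $\nu=\lambda+\rho$ and $x=\wo u^{-1}$. The range of summation becomes $\nu\in\Delta^\circ\cap P_+$, $x\in W^\nu$, and $\cT_u^{-1}=\cT_{\wo}^{-1}\cT_x$. By \eqref{R}, the term indexed by $(\nu,x)$, multiplied by $\be^\rho$, equals
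\[
v^{\lo-\ell(x)}(-v)^{\ell(w)-\lo+2\ell(x)}\;\cR_w\cR_{\wo}^{-1}\cR_xe^\nu\otimes\cR_xe^\nu .
\]
The scalar is $(-q)^{-\lo-\ell(w)}q^{\lo-\ell(x)}$.
\end{proof}

\section{Recursion steps}

Let $\mathbb K$ be the field of fractions of $\bk[P]\otimes\bk[P]$, and let $\mathcal A=\mathbb K\rtimes(W\times W)$ be the twisted group algebra. It acts on $\mathbb K$ and contains the operators $\cR_i\otimes1$ and $1\otimes\cR_i$. We write its elements as $a=\sum a_{x,x'}\cdot(x,x')$ with $a_{x,x'}\in\mathbb K$. For $\Theta\subset I$ define
\[
\cC_\Theta=\sum_{x\in W_\Theta}q^{-\ell(x)}\,\cR_x\otimes\cR_x,\qquad \cC=\cC_I .
\]
Decomposing $W$ into cosets of $W_\Theta$ shows that $\cC\in\mathcal A\,\cC_\Theta$. Taking $\Theta=I(\nu)$, it also shows that
\begin{equation}\label{KC}
\mathcal K_\Delta=\sum_{\nu\in\Delta^\circ\cap P_+}\frac{\cC(\be^\nu)}{W_\nu(q)} .
\end{equation}

\begin{lemma}\label{central}
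We have $(\cR_i\otimes1)\,\cC=(1\otimes\cR_i)\,\cC$ for all $i$. The element $\Gamma=q^{\lo}(\cR_{\wo}^{-1}\otimes1)\,\cC$ is a solution of
\begin{equation}\label{rel}
(1\otimes\cR_i)\,a=(\cR_{i^*}\otimes1)\,a,\qquad i\in I .
\end{equation}
Moreover $\Gamma_{x,\wo}=0$ for $x\ne e$, and
\[
\Gamma_{e,\wo}=1\otimes\prod_{\alpha\in\Phi_+}\frac{1-qe^\alpha}{1-e^\alpha}.
\]
\end{lemma}

\begin{proof}
Group the terms of $\cC$ in pairs $x<s_ix$. By the quadratic relation, $\cR_i\otimes1$ sends such a pair to
\[
q^{-\ell(x)}\bigl(\cR_{s_ix}\otimes\cR_x+\cR_x\otimes\cR_{s_ix}+(1-q^{-1})\,\cR_{s_ix}\otimes\cR_{s_ix}\bigr),
\]
and $1\otimes\cR_i$ gives the same result. The relation \eqref{rel} follows because $\cR_{\wo}^{-1}\cR_i=\cR_{i^*}\cR_{\wo}^{-1}$. Finally, $\wo$ occurs in $\cR_x$ only for $x=\wo$. The corresponding term of $\Gamma$ is $1\otimes\cR_{\wo}$, and the coefficient of $\wo$ in $\cR_{\wo}$ is read off from \eqref{R}.
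\end{proof}

\begin{lemma}\label{unique}
A solution $a\in\mathcal A$ of \eqref{rel} is determined by the coefficients $a_{x,\wo}$, $x\in W$.
\end{lemma}

\begin{proof}
The equations are additive in $a$. So it suffices to show that if $a_{x,x'}=0$ for some $x'$ and all $x$, then $a_{x,s_ix'}=0$ for all $x$ and $i$. Under this assumption, the coefficient of $(x,x')$ on the right side of \eqref{rel} vanishes. By \eqref{R}, the coefficient on the left side is a nonzero multiple of $(1,s_i)(a_{x,s_ix'})$.
\end{proof}

\section{Lattice points and the walls of the Weyl chamber}

The sum \eqref{KC} runs over a polytope which is bounded partly by facets of $\Delta$ and partly by walls. In this section we show that the walls contribute nothing.

\subsection{Summable series}
Consider arbitrary formal sums of monomials $e^\mu\otimes e^{\mu'}$ with coefficients in $\bk$. They form a module over $\bk[P]\otimes\bk[P]$. Call a formal sum $F$ \emph{summable} if $hF$ is a Laurent polynomial for some nonzero Laurent polynomial $h$, and set $\cS(F)=(hF)/h\in\mathbb K$. The map $\cS$ is well defined, linear over Laurent polynomials, and $W\times W$-equivariant.

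If $C\subset P\otimes\mathbb R$ is defined by finitely many rational linear inequalities, strict or not, then $\sum_{\nu\in C\cap P}\be^\nu$ is summable. We denote its image by $\cS(C)$. Brion's theorem states that for a closed rational polyhedron $C$ containing no line, $\cS(C)$ is the sum of the values of $\cS$ on the tangent cones at the vertices of $C$; see \cite{Ba}.

\subsection{The walls}
Call $\nu$ \emph{$\Theta$-antidominant} if $\langle\nu,a_j^\vee\rangle\le0$ for all $j\in\Theta$. Define
\[
\omega_\Theta(\nu)=\begin{cases}1/W_{\Theta\cap I(\nu)}(q^{-1})&\text{if $\nu$ is $\Theta$-antidominant},\\0&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{solomon}
The sum $\sum_{\Theta\subset I}(-1)^{|\Theta|}\omega_\Theta(\nu)$ equals $1/W_\nu(q)$ if $\nu$ is dominant, and $0$ otherwise.
\end{lemma}

\begin{proof}
If $\langle\nu,a_j^\vee\rangle<0$, the terms for $\Theta$ and $\Theta\cup\{j\}$ cancel for each $\Theta\not\ni j$. If $\nu$ is dominant, only the subsets of $I(\nu)$ contribute. The claim is then the identity
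\[
\sum_{\Theta\subset I(\nu)}\frac{(-1)^{|\Theta|}}{W_\Theta(t)}=\frac1{W_\nu(t^{-1})}
\]
of \cite[Section 1.11]{Hu}, at $t=q^{-1}$.
\end{proof}

Let $Q_\Theta$ be the lattice spanned by the $a_j$, $j\in\Theta$.

\begin{lemma}\label{vanish}
Let $\Theta\ne\emptyset$, and let $g\colon P\to\bk$ be constant on the cosets of $Q_\Theta$. If the series $F=\sum_\nu g(\nu)\,\omega_\Theta(\nu)\,\be^\nu$ is summable, then $\cC_\Theta(\cS(F))=0$.
\end{lemma}

\begin{proof}
Each $\kappa\in P$ is uniquely of the form $x\nu$, where $\nu$ is $\Theta$-antidominant and $x\in W_\Theta$ is shortest in $xW_{\Theta\cap I(\nu)}$. Put
\[
E_\kappa=\cR_xe^\nu\in\bk[\kappa+Q_\Theta],\qquad n_\kappa=q^{\ell(x)-\ell_\nu},
\]
where $\ell_\nu$ is the length of the longest element of $W_{\Theta\cap I(\nu)}$. As in \eqref{KC},
\begin{equation}\label{orbit}
\omega_\Theta(\nu)\,\cC_\Theta(\be^\nu)=\sum_{\kappa\in W_\Theta\nu}n_\kappa^{-1}E_\kappa\otimes E_\kappa .
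\end{equation}

We first identify the $E_\kappa$ with an orthogonal basis. Let $\mathcal H$ be the affine Hecke algebra of $W_\Theta\ltimes P$ with parameter $q$, standard basis $T_y$ and Bernstein elements $\theta_\mu$. We recall the following from \cite{Lu}. If $\mu$ is $\Theta$-dominant, then $\theta_\mu=q^{-\ell(t_\mu)/2}T_{t_\mu}$. For $j\in\Theta$,
\[
T_j\theta_\mu-\theta_{s_j\mu}T_j=(q-1)\frac{\theta_\mu-\theta_{s_j\mu}}{1-\theta_{-a_j}} .
\]
The center of $\mathcal H$ consists of the $W_\Theta$-invariant combinations of the $\theta_\mu$. For $y\in W_\Theta$,
\begin{equation}\label{length}
\ell(t_\mu y)=\sum_\alpha|\langle\mu,\alpha^\vee\rangle-\epsilon_\alpha|,
\end{equation}
where $\alpha$ runs over the positive roots in $Q_\Theta$, and $\epsilon_\alpha$ is $1$ if $y^{-1}\alpha<0$ and $0$ otherwise.

Put $\mathbf 1=\sum_{y\in W_\Theta}T_y$. By \eqref{R}, the bijection $\bk[P]\to\mathcal H\mathbf 1$, $e^{-\mu}\mapsto\theta_\mu\mathbf 1$, carries $\cR_j$ to left multiplication by $T_j$. Let $\kappa=x\nu$ be as above, let $\mu=-\nu$, and let $\ell_\Theta$ be the length of the longest element of $W_\Theta$. By \eqref{length}, we have $\ell(xt_\mu)=\ell(x)+\ell(t_\mu)$, and the shortest element of the coset $xt_\mu W_\Theta=t_{x\mu}W_\Theta$ has length
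\[
\ell(t_\mu)-\#\{\alpha\mid\langle x\mu,\alpha^\vee\rangle>0\}=\ell(xt_\mu)-(\ell_\Theta-\ell_\nu).
\]
Hence $E_\kappa$ corresponds to $q^{\ell_\Theta-\ell_\nu-\ell(t_\mu)/2}\sum_{y\in xt_\mu W_\Theta}T_y$. In particular, the $E_\kappa$ form a basis of $\bk[P]$.

Give $\mathcal H$ the bilinear form $(T_y,T_{y'})=\delta_{y,y'}q^{\ell(y)}$. The $E_\kappa$ are then orthogonal, and
\[
(E_\kappa,E_\kappa)=q^{\ell_\Theta}W_\Theta(q)\,n_\kappa .
\]
The adjoint of left multiplication by $T_y$ is left multiplication by $T_{y^{-1}}$, and the anti-automorphism $T_y\mapsto T_{y^{-1}}$ preserves the center. Since $\Theta\neq\emptyset$, we can choose a nonconstant $f\in\bk[Q_\Theta]^{W_\Theta}$. The adjoint of multiplication by $f$ on $\bk[P]$ is therefore multiplication by some $f'\in\bk[P]$. So the coefficients in the finite expansions
\[
fE_\kappa=\sum_{\kappa'}b_{\kappa\kappa'}E_{\kappa'},\qquad f'E_{\kappa'}=\sum_\kappa b'_{\kappa'\kappa}E_\kappa
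\]
satisfy
\begin{equation}\label{adj}
b_{\kappa\kappa'}/n_\kappa=b'_{\kappa'\kappa}/n_{\kappa'},
\end{equation}
and they vanish unless $\kappa-\kappa'\in Q_\Theta$.

Now choose a nonzero $d\in\bk[P]$ such that all the operators $d\,\cR_x$, $x\in W_\Theta$, have Laurent polynomial coefficients. The exponents occurring in $dE_\kappa$ lie within a bounded distance of $W_\Theta\kappa$. Thus each monomial occurs in $dE_\kappa$ for only finitely many $\kappa$, and the sums below are finite in each coefficient. The operator $(d\otimes d)\,\cC_\Theta$ acts on formal sums, and by \eqref{orbit} it takes $F$ to
\[
Y=\sum_\kappa g(\kappa)\,n_\kappa^{-1}\,dE_\kappa\otimes dE_\kappa .
\]
By \eqref{adj} and the assumption on $g$,
\[
(f\otimes1)Y=\sum_{\kappa,\kappa'}g(\kappa)\frac{b_{\kappa\kappa'}}{n_\kappa}\,dE_{\kappa'}\otimes dE_\kappa
=\sum_{\kappa,\kappa'}g(\kappa')\frac{b'_{\kappa'\kappa}}{n_{\kappa'}}\,dE_{\kappa'}\otimes dE_\kappa=(1\otimes f')Y .
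\]
As $f$ is not constant, $f\otimes1-1\otimes f'\ne0$. Hence $0=\cS(Y)=(d\otimes d)\,\cC_\Theta(\cS(F))$.
\end{proof}

\subsection{The vertices}\label{vertices}
Let $\varphi(u)=\max_{\nu\in\Delta}\langle\nu,u\rangle$ be the support function of $\Delta$ on the space of real coweights. It is convex and $W$-invariant. The barycenter $p$ of $\Delta$ is a $W$-fixed interior point, so $\varphi(u)>\langle p,u\rangle$ for $u\ne0$.

Fix a unimodular fan $\mathcal F$ subdividing the dominant chamber of coweights, such that $\varphi$ is linear on each cone and $\mathcal F$ carries a strictly convex rational piecewise linear function $\varphi_1$. Such a fan exists by toric resolution of singularities. For a maximal cone $\sigma$, let $\nu_\sigma$ be the vertex of $\Delta$ with $\varphi=\langle\nu_\sigma,\cdot\,\rangle$ on $\sigma$. Let $m_1,\dots,m_r$ be the basis of $P$ dual to the primitive generators of $\sigma$, and put
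\[
k_\sigma=\be^{\nu_\sigma}\prod_{j=1}^r\frac{\be^{-m_j}}{1-\be^{-m_j}} .
\]

\begin{prop}\label{brion}
We have $\mathcal K_\Delta=\sum_\sigma\cC(k_\sigma)$, the sum being over the maximal cones of $\mathcal F$.
\end{prop}

\begin{proof}
Consider the region
\[
C=\{\nu\mid\langle\nu,u\rangle<\varphi(u)\text{ for all dominant }u\ne0\}.
\]
It suffices to impose these inequalities for the primitive generators $u$ of the rays of $\mathcal F$. For small rational $\varepsilon>0$, the function $\varphi'=(1-\varepsilon)\varphi+\varepsilon\langle p,\cdot\,\rangle+\varepsilon^2\varphi_1$ is strictly convex on $\mathcal F$, and $\varphi(u)-1<\varphi'(u)<\varphi(u)$ for each such $u$. The closed polyhedron defined by $\langle\nu,u\rangle\le\varphi'(u)$ thus has normal fan $\mathcal F$, and it has the same lattice points as $C$. The lattice points in its tangent cone at the vertex corresponding to $\sigma$ are the points $\nu_\sigma-\sum n_jm_j$ with all $n_j\ge1$. Brion's theorem gives
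\begin{equation}\label{SC}
\cS(C)=\sum_\sigma k_\sigma .
\end{equation}

Next fix $\Theta$, and denote the average over $W_\Theta$ by a bar. We claim that a $\Theta$-antidominant weight $\nu$ lies in $C$ if and only if $\bar\nu$ does. Since $\bar\nu-\nu$ is a nonnegative combination of simple roots, $\bar\nu\in C$ implies $\nu\in C$. Conversely, let $\nu\in C$ and let $u\ne0$ be dominant. Then $\bar u$ is dominant, and $\langle\bar\nu,u\rangle=\langle\nu,\bar u\rangle$. If $\bar u\ne0$, this number is less than $\varphi(\bar u)$, and $\varphi(\bar u)\le\varphi(u)$ by convexity and invariance. If $\bar u=0$, it equals $0=\langle p,u\rangle<\varphi(u)$. This proves the claim.

Let $1_C$ be the indicator function of $C$. By the claim, $1_C(\nu)\,\omega_\Theta(\nu)=1_C(\bar\nu)\,\omega_\Theta(\nu)$, and $\bar\nu$ depends only on the coset $\nu+Q_\Theta$. The series $F_\Theta=\sum_{\nu\in C\cap P}\omega_\Theta(\nu)\be^\nu$ is a finite linear combination of sums over rational polyhedral sets, so it is summable. Lemma \ref{vanish} gives $\cC(\cS(F_\Theta))=0$ for $\Theta\ne\emptyset$, while $\cS(F_\emptyset)=\cS(C)$.

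Finally, $C\cap P_+=\Delta^\circ\cap P_+$ because $\Delta$ is $W$-invariant. So Lemma \ref{solomon} gives
\[
\sum_\Theta(-1)^{|\Theta|}F_\Theta=\sum_{\nu\in\Delta^\circ\cap P_+}\frac{\be^\nu}{W_\nu(q)} .
\]
Apply $\cS$ and then $\cC$, and use \eqref{KC} and \eqref{SC}.
\end{proof}

\section{Main result}

We now show that the terms $\cC(k_\sigma)$ are the contributions of the closed orbits in a compactification of $\hG$.

\subsection{Lemmas on toroidal compactifications}
We need the following facts from \cite[Section 6.2]{BK} and \cite[Appendix]{Br}. The fan $-\mathcal F$ defines a smooth projective $\hG\times\hG$-equivariant compactification $X$ of $\hG$. For each maximal cone $\sigma$, let $A_\sigma\cong\mathbb A^r$ be the toric variety containing $\hT$ with coordinates $e^{-m_1},\dots,e^{-m_r}$. Then multiplication extends to an open embedding
\begin{equation}\label{chart}
\hU^-\times A_\sigma\times\hU\hookrightarrow X,
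\end{equation}
whose image meets $\hG$ in $\hU^-\hT\hU$. Let $p_\sigma$ be the origin of $A_\sigma$. The $\hT\times\hT$-fixed points of $X$ are the distinct points $\gamma p_\sigma$, for $\gamma\in W\times W$ and $\sigma$ maximal.

Every weight $\mu$ of $V$ lies in $\Delta$, so $e^{\mu-\nu_\sigma}$ is regular on $A_\sigma$, and it equals $1$ for the weight $\mu=\nu_\sigma$. Hence $\hG\to\mathbb P(\End V)$ extends to the charts \eqref{chart}. Their $\hG\times\hG$-translates cover $X$, so it extends to $X$. The fiber of $L_\Delta$ at $p_\sigma$ has character $\be^{\nu_\sigma}$.

For an equivariant morphism $Z\to X$ and a fixed point $\xi\in X$, put
\[
\loc_\xi(Z)=\frac{\bigl(\MC_{-q}[Z\to X]\otimes L_\Delta\bigr)|_\xi}{\sum_j(-1)^j\bigwedge^jT^*_\xi X}\in\mathbb K,
\qquad
\Lambda_\sigma(Z)=\sum_{\gamma\in W\times W}\loc_{\gamma p_\sigma}(Z)\cdot\gamma\in\mathcal A .
\]
By the localization theorem, $\cE(Z,\Delta)$ is the result of applying the operator $\sum_\sigma\Lambda_\sigma(Z)$ to $1\in\mathbb K$.

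\begin{lemma}\label{recursion}
If $s_iw>w$, then $\Lambda_\sigma(\Omega_{s_iw})=(\cR_i\otimes1)\,\Lambda_\sigma(\Omega_w)$. Also $\Lambda_\sigma(\Omega_{s_{i^*}})=(1\otimes\cR_i)\,\Lambda_\sigma(\Omega_e)$.
\end{lemma}

\begin{proof}
Let $\hat P_i=\hB\cup\hB s_i\hB$ act through the first factor of $\hG\times\hG$, and let $Z=\Omega_w$. The action map $\hat P_i\times^{\hB}X\to X$ is proper. The fixed points above a fixed point $\xi$ are $[1,\xi]$ and $[s_i,s_i\xi]$. Near the first, the subvariety $\hat P_i\times^{\hB}Z$ of $\hat P_i\times^{\hB}X$ is the product $\mathbb A^1\times Z\subset\mathbb A^1\times X$, where the coordinate on $\mathbb A^1$ has character $e^{-a_i}$. The second is the translate of $[1,s_i\xi]$ by $s_i$. Put $c=(1-qe^{-a_i})/(1-e^{-a_i})$. Localization gives
\[
\loc_\xi(\hat P_i\times^{\hB}Z)=c\,\loc_\xi(Z)+s_i\bigl(c\,\loc_{s_i\xi}(Z)\bigr),
\]
with $c$ and $s_i$ acting in the first variable. Since $(1+s_i)\circ c=\cR_i+1$, this says that
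\[
\Lambda_\sigma(\hat P_i\times^{\hB}Z)=\bigl((\cR_i+1)\otimes1\bigr)\Lambda_\sigma(Z).
\]
As $s_iw>w$, the two pieces of $\hat P_i\times^{\hB}\Omega_w$ map isomorphically onto $\Omega_w$ and $\Omega_{s_iw}$. Additivity gives the first formula.

The same argument applies to the second factor. There $\Omega_e=\wo\hB^-$, and the two pieces map isomorphically onto $\Omega_e$ and $\wo\hB^-s_i\hB^-=\Omega_{s_{i^*}}$.
\end{proof}

\begin{lemma}\label{closed}
We have $\Lambda_\sigma(\Omega_e)=(1-q)^r\,\Gamma\,k_\sigma$ in $\mathcal A$.
\end{lemma}

\begin{proof}
Both sides satisfy \eqref{rel}, by Lemmas \ref{recursion} and \ref{central}. By Lemma \ref{unique} it suffices to compare the coefficients of $(x,\wo)$.

The translate of the chart \eqref{chart} by $(x,\wo)$ is a neighborhood of $(x,\wo)p_\sigma$, and it meets $\hG$ in $x\hU^-\hB\wo$. For $x\ne e$ this set is disjoint from $\Omega_e=\hB\wo$, because $x^{-1}\notin\hU^-\hB$. So both coefficients vanish.

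For $x=e$, we translate back by $(1,\wo)$. The cell becomes $\hB=\{1\}\times\hT\times\hU$ inside $\hU^-\times A_\sigma\times\hU$. This is a product over the coordinate lines. On a line whose coordinate has character $t$, the local terms of the origin, of the whole line, and of the complement of the origin are
\[
1,\qquad\frac{1-qt}{1-t},\qquad\frac{(1-q)\,t}{1-t}.
\]
The coordinates on $A_\sigma$ have characters $\be^{-m_j}$, and those on $\hU$ have characters $1\otimes e^{-\alpha}$, $\alpha\in\Phi_+$. Multiplying by the character $\be^{\nu_\sigma}$ of $L_\Delta$ and applying $(1,\wo)$, we find
\[
\loc_{(e,\wo)p_\sigma}(\Omega_e)=(1-q)^r\,\Bigl(1\otimes\prod_{\alpha\in\Phi_+}\frac{1-qe^\alpha}{1-e^\alpha}\Bigr)\cdot(1,\wo)(k_\sigma).
\]
By Lemma \ref{central}, this is the coefficient of $(e,\wo)$ in $(1-q)^r\,\Gamma k_\sigma$.
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{PW}
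Let $\hG$ be a connected complex reductive group, and let $\Delta$ be a $W$-invariant lattice polytope with nonempty interior. For every $w\in W$,
\[
\cE(\Omega_w,\Delta)=(1-q)^r\sum_{\nu\in\Delta^\circ\cap P_+}\ \sum_{x\in W^\nu}q^{\lo-\ell(x)}\,\cR_w\cR_{\wo}^{-1}\cR_xe^\nu\otimes\cR_xe^\nu .
\]
\end{theorem}

\begin{proof}
Lemmas \ref{recursion} and \ref{closed} give $\Lambda_\sigma(\Omega_w)=(1-q)^rq^{\lo}(\cR_w\cR_{\wo}^{-1}\otimes1)\,\cC\,k_\sigma$. Apply this operator to $1$, sum over $\sigma$, and use Proposition \ref{brion}. The result is $(1-q)^rq^{\lo}(\cR_w\cR_{\wo}^{-1}\otimes1)\,\mathcal K_\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro-main}]
Both sides of Theorem \ref{PW} are Laurent polynomials in $q$, so we may take $q$ to be the order of the residue field. Now compare with Lemma \ref{padic}.
\end{proof}

\begin{cor}\label{pairs}
For $w,w'\in W$, write $\cT_w\cT_{w'^{-1}}\cT_{\wo}^{-1}=\sum_xc_x\cT_x$ with $c_x\in\mathbb Z[v^{\pm1}]$, using the relations of the Hecke algebra. Then
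\[
\cI_\Delta(w,w')=\frac{\be^{-\rho}}{(1-q)^r}\sum_{x\in W}c_x\,(-q)^{-\lo-\ell(x)}\,\cE(\Omega_x,\Delta).
\]
\end{cor}

\begin{proof}
By \eqref{values}, $\cI_\Delta(w,w')=(\cT_w\otimes\cT_{w'})\,\cI_\Delta(e,e)$. By \eqref{KC} and Lemmas \ref{padic} and \ref{central}, the operators $\cT_i\otimes1$ and $1\otimes\cT_i$ agree on $\cI_\Delta(\wo,\wo)$. Conjugation by $\cT_{\wo}$ permutes the $\cT_i$, so they also agree on $\cI_\Delta(e,e)$. Hence
\[
\cI_\Delta(w,w')=(\cT_w\cT_{w'^{-1}}\otimes1)\,\cI_\Delta(e,e)=\sum_xc_x\,\cI_\Delta(x,\wo),
\]
and Theorem \ref{intro-main} applies to each term.
\end{proof}

\subsection{Demazure characters and Hall--Littlewood polynomials}
At $q=0$, the operator $\cR_i$ becomes the Demazure atom operator $D_i=\partial_i-1$, and $q\cR_i^{-1}=\cR_i+1-q$ becomes $\partial_i$. Since $\cR_{\wo}^{-1}\cR_x=\cR_{x^{-1}\wo}^{-1}$, Theorem \ref{PW} specializes to
\[
\cE(\Omega_w,\Delta)\big|_{q=0}=\sum_{\nu\in\Delta^\circ\cap P_+}\ \sum_{x\in W^\nu}D_w\partial_{\wo x}e^\nu\otimes D_xe^\nu .
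\]
This is the Demazure form of the Peter--Weyl formula mentioned in the introduction.

For the whole group, recall the Hall--Littlewood polynomial
\[
P_\nu(\,\cdot\,;q)=\frac1{W_\nu(q)}\sum_{w\in W}w\Bigl(e^\nu\prod_{\alpha\in\Phi_+}\frac{1-qe^{-\alpha}}{1-e^{-\alpha}}\Bigr)=\sum_{x\in W^\nu}\cR_xe^\nu .
\]

\begin{cor}\label{HL}
We have $\displaystyle\cE(\hG,\Delta)=(1-q)^r\sum_{\nu\in\Delta^\circ\cap P_+}W_\nu(q)\,P_\nu(z;q)\,P_\nu(z';q)$.
\end{cor}

\begin{proof}
Sum Theorem \ref{PW} over $w$, and use $(\sum_w\cR_w)\cR_i=q\sum_w\cR_w$.
\end{proof}

\section{Rankin--Selberg integrals of Iwahori vectors}

In this section $G=\GL_n(F)$, with ring of integers $\mathfrak o\subset F$. We take $\rho=(n,n-1,\dots,1)$, so that $\lo=\binom n2$ and $r=n$. Following \cite{JPSS}, put
\[
\Psi(s,W,W',\phi)=\int_{N\backslash G}W(g)\,W'(g)\,\phi\bigl((0,\dots,0,1)g\bigr)\,|\det g|^s\,dg
\]
for a Schwartz function $\phi$ on $F^n$. This is a Laurent series in $q^{-s}$.

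The $J$-invariant Schwartz functions are spanned by the characteristic functions of the lattices $\mathfrak o^n\tau^k$, $k\in\mathbb Z$, where $\tau=\left(\begin{smallmatrix}0&1_{n-1}\\ \varpi&0\end{smallmatrix}\right)$ normalizes $J$. After the substitution $g\mapsto g\tau^k$, it is therefore enough to treat the characteristic function $\phi_0$ of $\mathfrak o^n$. Write
\[
\Psi_n(w,w')=\Psi(s,W_w,W'_{w'},\phi_0),\qquad y=q^{-s}z',\qquad L(s)=\prod_{i,j}(1-z_iy_j)^{-1}.
\]
Let $M_w(z,y)$ be the restriction of $\MC_{-q}[\Omega_w\to\Mat_n]$ to the zero matrix, where the $(i,j)$ entry has character $z_iy_j$.

\begin{theorem}\label{RS}
For every $w\in S_n$,
\[
\Psi_n(w,\wo)=\frac{(zy)^{-\rho}\,M_w(z,y)}{(1-q)^n(-q)^{\lo+\ell(w)}}\;L(s).
\]
In particular,
\begin{equation}\label{product}
\Psi_n(e,\wo)=(-q)^{-\lo}\prod_{i=1}^n(z_iy_i)^{i-n}\;\frac{\prod_{i+j\le n}(1-qz_iy_j)}{\prod_{i+j\le n+1}(1-z_iy_j)} .
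\end{equation}
For any $w'$ we have $\Psi_n(w,w')=\sum_xc_x\Psi_n(x,\wo)$, with $c_x$ as in Corollary \ref{pairs}.
\end{theorem}

\begin{proof}
Let $\Delta_d$ be the simplex $\{\nu_i\ge0,\ \sum\nu_i\le d\}$. For $\lambda+\rho$ dominant, we have $\lambda+\rho\in\Delta_d^\circ$ exactly when $\lambda_n\ge0$ and $\sum(\lambda_i+\rho_i)<d$. The first condition describes the support of $\phi_0((0,\dots,0,1)g)$. The expression \eqref{values} is homogeneous of degree $\sum\lambda_i$, so the factor $|\det g|^s$ replaces $z'$ by $y$. Hence $\Psi_n(w,w')$ is the limit of $\cI_{\Delta_d}(w,w')(z,y)$ as $d\to\infty$, coefficient by coefficient in $q^{-s}$.

For $\Delta_d$ we have $V=\mathbb C\oplus\mathrm{Sym}^d\mathbb C^n$. The map to $\mathbb P(\End V)$ extends to $\mathbb P(\mathbb C\oplus\Mat_n)$ by $[c:g]\mapsto[c^d:\mathrm{Sym}^dg]$, and $\mathcal O(1)$ pulls back to $\mathcal O(d)$. Localization on this projective space gives
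\[
\cE(\Omega_w,\Delta_d)(z,y)=M_w(z,y)\,L(s)+\sum_{i,j}(z_iy_j)^d\,R_{ij}(z,y),
\]
with rational functions $R_{ij}$ independent of $d$. The order of the last sum in $q^{-s}$ tends to infinity with $d$. The first and last assertions now follow from Theorem \ref{intro-main} and Corollary \ref{pairs}.

The cell $\Omega_e$ consists of the matrices whose $(i,j)$ entry is arbitrary for $i+j\le n$, nonzero for $i+j=n+1$, and zero otherwise. The three local terms in the proof of Lemma \ref{closed} then give \eqref{product}.
\end{proof}

\begin{exa}
For $n=2$,
\[
\Psi_2(e,\wo)=\frac{1-q^{-1}(z_1y_1)^{-1}}{(1-z_1y_1)(1-z_1y_2)(1-z_2y_1)} .
\]
Applying $1+\cT_1$ in the variable $z$ replaces $W_e$ by the spherical Whittaker function. It gives $(1-vz_2/z_1)(1-vy_2/y_1)L(s)$, in agreement with the classical unramified computation.
\end{exa}

For $\GL_n\times\GL_m$ with $m<n$, the Rankin--Selberg integral is
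\[
\Psi_{n,m}(w,w')=\int_{N_m\backslash\GL_m(F)}W_w\begin{pmatrix}g&\\&1_{n-m}\end{pmatrix}W'_{w'}(g)\,|\det g|^{s-\frac{n-m}2}\,dg,\qquad w\in S_n,\ w'\in S_m .
\]

\begin{cor}
Let $\wo$ be the longest element of $S_m$. Then $\Psi_{n,m}(w,w')=(\cT_w\otimes\cT_{w'}\cT_{\wo}^{-1})\,\Psi_m(e,\wo)$, where the product \eqref{product} for $\Psi_m(e,\wo)$ is regarded as a function of $z_1,\dots,z_n$ and $y_1,\dots,y_m$.
\end{cor}

\begin{proof}
By \eqref{values} it suffices to treat $(w,w')=(e,\wo)$. Let $u\in S_m$ and $\lambda=(\lambda_1,\dots,\lambda_m,0,\dots,0)$. Since $u^{-1}a_m>0$, the support condition in \eqref{values} for $\GL_n$ is the condition for $\GL_m$ together with $\lambda_m\ge0$. The two factors $\delta^{1/2}$ differ by $|\det g|^{(n-m)/2}$. So the integrands of $\Psi_{n,m}(e,\wo)$ and $\Psi_m(e,\wo)$ coincide.
\end{proof}

\section{Hypersurfaces in reductive groups}

For a complex variety $Z$, let $\chi_{-q}(Z)=\MC_{-q}[Z\to\mathrm{pt}]$. In terms of the Hodge filtration $F$ on cohomology with compact supports, it equals $\sum_{i,p}(-1)^i\dim\mathrm{gr}_F^pH^i_c(Z)\,q^p$; see \cite{BSY}.

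\begin{theorem}\label{DK}
Let $\Omega$ be $\hG$ or a Bruhat cell $\Omega_w$, and let $Z\subset\Omega$ be the zero set of a general linear function on $\End V$. For $|q|>1$,
\[
q\,\chi_{-q}(Z)=\chi_{-q}(\Omega)+(1-q)\sum_{k\ge1}q^{-k}\,\cE(\Omega,k\Delta)\big|_{z=z'=1},
\]
where the terms of the series are the lattice sums in Theorem \ref{PW} and Corollary \ref{HL}. In particular \eqref{intro-DK} holds.
\end{theorem}

\begin{proof}
Choose a smooth projective compactification of $\Omega$ which maps to $X$ and has simple normal crossing boundary. Let $L$ be the pull-back of $L_\Delta$. Our linear system has no base points. By Bertini's theorem, a general member $H$ is transverse to each intersection $S$ of boundary components, including the whole compactification. The conormal sequence gives
\[
\MC_{-q}[S\cap H\to S]=\MC_{-q}[S\to S]\cdot\frac{1-L^{-1}}{1-qL^{-1}} .
\]
By inclusion--exclusion over $S$, the same factor relates the classes of $Z$ and $\Omega$. Since $L-1$ is nilpotent in non-equivariant $K$-theory, for $|q|>1$ we may expand
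\[
\frac{1-L^{-1}}{1-qL^{-1}}=q^{-1}\Bigl(1+(1-q)\sum_{k\ge1}q^{-k}L^k\Bigr).
\]
The fan $\mathcal F$ also serves for $k\Delta$, and $L_\Delta^k$ and $L_{k\Delta}$ have the same characters at all fixed points of $X$. By localization, $\chi(X,\MC_{-q}[\Omega\to X]\otimes L_\Delta^k)=\cE(\Omega,k\Delta)$. Setting $z=z'=1$ completes the proof.
\end{proof}

\begin{thebibliography}{AMSS}

\bibitem[AMSS]{AMSS} P. Aluffi, L. C. Mihalcea, J. Sch\"urmann and C. Su, \emph{Motivic Chern classes of Schubert cells, Hecke algebras, and applications to Casselman's problem}, arXiv:1902.10101.

\bibitem[AK]{AK} M. Asgari and K. Kaveh, \emph{On combinatorics of the Arthur trace formula, convex polytopes, and toric varieties}, Canad. J. Math. 75 (2023).

\bibitem[Ba]{Ba} A. Barvinok, \emph{Integer Points in Polyhedra}, European Mathematical Society, 2008.

\bibitem[BW]{BW} A. Borodin and M. Wheeler, \emph{Coloured stochastic vertex models and their spectral theory}, Ast\'erisque 437 (2022).

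\bibitem[BSY]{BSY} J.-P. Brasselet, J. Sch\"urmann and S. Yokura, \emph{Hirzebruch classes and motivic Chern classes for singular spaces}, J. Topol. Anal. 2 (2010).

\bibitem[Br]{Br} M. Brion, \emph{The behaviour at infinity of the Bruhat decomposition}, Comment. Math. Helv. 73 (1998).

\bibitem[BK]{BK} M. Brion and S. Kumar, \emph{Frobenius Splitting Methods in Geometry and Representation Theory}, Birkh\"auser, 2005.

\bibitem[BP]{BP} M. Brion and P. Polo, \emph{Large Schubert varieties}, Represent. Theory 4 (2000).

\bibitem[BBBG]{BBBG} B. Brubaker, V. Buciumas, D. Bump and H. P. A. Gustafsson, \emph{Colored vertex models and Iwahori Whittaker functions}, Selecta Math. 30 (2024).

\bibitem[BBL]{BBL} B. Brubaker, D. Bump and A. Licata, \emph{Whittaker functions and Demazure operators}, J. Number Theory 146 (2015).

\bibitem[DK]{DK} V. I. Danilov and A. G. Khovanskii, \emph{Newton polyhedra and an algorithm for computing Hodge--Deligne numbers}, Math. USSR-Izv. 29 (1987).

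\bibitem[FRW]{FRW} L. Feh\'er, R. Rim\'anyi and A. Weber, \emph{Motivic Chern classes and K-theoretic stable envelopes}, Proc. London Math. Soc. 122 (2021).

\bibitem[FFG]{FFG} S. Friedberg, C. Frechette and H. P. A. Gustafsson, \emph{Iwahori Whittaker functions for unramified quasi-split groups}, arXiv:2610.37614.

\bibitem[Hu]{Hu} J. E. Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.

\bibitem[JPSS]{JPSS} H. Jacquet, I. I. Piatetski-Shapiro and J. A. Shalika, \emph{Rankin--Selberg convolutions}, Amer. J. Math. 105 (1983).

\bibitem[vdK]{vdK} W. van der Kallen, \emph{Longest weight vectors and excellent filtrations}, Math. Z. 201 (1989).

\bibitem[Ka]{Ka} M. Karameris, \emph{Parahoric spherical Whittaker functions}, arXiv:2610.40021.

\bibitem[Ki]{Ki} V. Kiritchenko, \emph{Chern classes of reductive groups and an adjunction formula}, Ann. Inst. Fourier 56 (2006).

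\bibitem[Ku]{Ku} S. Kumar, \emph{Conjectural positivity of Chern--Schwartz--MacPherson classes for Richardson cells}, arXiv:2208.03527.

\bibitem[La]{La} A. Lascoux, \emph{Double crystal graphs}, in: Studies in Memory of Issai Schur, Birkh\"auser, 2003.

\bibitem[LLL]{LLL} K.-H. Lee, C. Lenart and D. Liu, \emph{Whittaker functions and Demazure characters}, with an appendix by D. Muthiah and A. Pusk\'as, arXiv:1602.06451.

\bibitem[Lu]{Lu} G. Lusztig, \emph{Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. 2 (1989).

\bibitem[Ma]{Ma} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, second edition, Oxford University Press, 1995.

\bibitem[MS]{MS} L. C. Mihalcea and C. Su, \emph{Whittaker functions from motivic Chern classes}, with an appendix by D. Anderson, arXiv:1910.14065.

\bibitem[MN]{MN} K. Mimachi and M. Noumi, \emph{A reproducing kernel for nonsymmetric Macdonald polynomials}, Duke Math. J. 91 (1998).

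\end{thebibliography}

\end{document}
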